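# Graph Searching With Predictions At Nearly The Cost Of A$^*$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an agent that must find a hidden goal in an unknown undirected graph. It sees a prediction of the distance to the goal at every observed vertex and pays for the distance it travels. A$^*$ search uses such predictions to expand few vertices, but an agent that follows its order of expansion may travel a distance quadratic in their number. We reduce this loss to a polylogarithmic factor on all graphs. Let $N$ be the number of vertices that A$^*$ may expand. We give a randomized algorithm with expected cost $O(N\log^3N)$ on unweighted graphs, for arbitrary predictions, and it extends to weighted graphs. For admissible predictions on unweighted graphs we give a deterministic algorithm with cost $N\,\mathrm{polylog}\,N$. Near-linear bounds were previously known for trees and for search without predictions. We show that a linear dependence on $N$ is necessary, and we derive guarantees under relative error on general weighted graphs.

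## 1 Introduction

Graph searching models an agent that looks for a target in an environment it has not seen. The agent starts at a root $r$, discovers the graph as it walks, and pays for the distance it covers before reaching a hidden goal $g$. Banerjee et al. [4] gave the agent a prediction $f(v)$ of the distance from each observed vertex $v$ to $g$. They bounded the cost of searching a tree in terms of the number of wrong predictions. DePavia, Tani and Vakilian [8] obtained bounds for weighted graphs under absolute error and for weighted trees under relative error. These guarantees depend on the total error or on the size of the graph, so they grow with regions that a good search never needs to approach.

Heuristic search offers a finer measure of difficulty, namely the set of vertices expanded by A$^*$ [7]. However, A$^*$ jumps between vertices for free, and DePavia et al. observe that its order can be expensive to walk. On two paths that leave the root with interleaved priorities, $N$ expansions cost $\Theta(N^2)$. Rules that favor nearby vertices have the opposite defect. With $f\equiv0$, the greedy rule of [8] can follow a path to its distant end when the goal lies two steps from the root in the other direction.

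We show that a walking agent can match A$^*$ up to a polylogarithmic factor on every undirected graph. The obstacle, which is absent from trees, is that a newly found edge can shorten the routes into territory that was already explored. Vertices that the agent had good reason to skip then become relevant. They may be far apart, and this can happen many times.

**Related Works.** Felner et al. [10] posed the problem of running A$^*$ with a physical agent and gave algorithms that perform well in experiments. Near-linear worst-case bounds are known on trees [5, 12, 13], and on general graphs when $f\equiv0$ [6]. We know of no earlier subquadratic bound in $N$ for general graphs with predictions. Appendix A gives more detail and the sources of our techniques.

**Organization.** Section 1.1 states the main results and Section 2 fixes notation. Sections 3 and 4 describe the randomized and deterministic algorithms. Section 5 treats error models and lower bounds. Complete proofs appear in Appendix B.

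### 1.1 Summary Of Results

**The Exploration Problem.** The graph is finite, connected and undirected, with edge lengths $\ell(e)\ge1$ and distinct vertex names. The agent starts at $r\ne g$. On visiting a vertex it learns whether that vertex is the goal. It also sees the incident edges, their lengths, and the names and predictions of the neighbors. We write $\mathrm{OPT}=d(r,g)$. The instance is fixed before the algorithm tosses any coins.

**The Benchmark.** The *key* of a walk $P=(v_0,\dots,v_m)$ is
$$\kappa(P)=\max_{0\le a\le m}\big(\ell(v_0,\dots,v_a)+f(v_a)\big).$$
Let $\theta$ be the least key of a walk from $r$ to $g$. Call a walk from $r$ *bounded* if its key is at most $\theta$. The *A$^*$ region* $S$ is the set of vertices on bounded walks, and $N=|S|$.

If the predictions are *admissible*, meaning $0\le f(v)\le d(v,g)$, then $\theta=\mathrm{OPT}$. In that case $S$ is the set that A$^*$ expands, up to ties [7], and $N$ is the usual benchmark for graph search [12, 14].

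For weighted graphs, let $w(v)$ be the largest length of an edge by which a bounded walk enters $v$, or $0$ if there is none. Put $W=\sum_{v\in S}w(v)$. On unweighted graphs $W\le N$. On weighted trees $W$ is at most twice the length of the subtree on $S$.

**Randomized Exploration.** Our first algorithm takes no parameters and assumes nothing about the predictions.

**Theorem 1.** *There is a randomized algorithm that finds the goal with expected cost $O(W\log^3(W+2))$, for every weighted graph and all real predictions. On unweighted graphs its expected cost is $O(N\log^3N)$.*

**Deterministic Exploration.** On unweighted graphs, randomness is not needed.

**Theorem 2.** *There is a deterministic algorithm that finds the goal with cost $O((N+\theta)\log^9(N+\theta))$, for every unweighted graph and all nonnegative integer predictions. For admissible predictions, integer or not, the cost is $O(N\log^9N)$.*

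| Graphs | Predictions | Cost | Source |
|---|---|---|---|
| Binary trees | consistent | $O(N\log^3N)$, randomized | [5] |
| Trees | admissible | $O(N\log\mathrm{OPT})$ | [12] |
| All | $f\equiv0$ | $O(e\log\mathrm{OPT})$ | [6] |
| All | consistent | $O(N\cdot\mathrm{OPT})$ | following A$^*$ |
| All | arbitrary | $O(N\log^3N)$, randomized | Theorem 1 |
| All | admissible | $O(N\log^9N)$ | Theorem 2 |

*Table 1: Travel cost on unweighted graphs. Here $e$ counts the edges in the ball of radius $\mathrm{OPT}$ around $r$.*

Section 5 shows that the linear dependence on $N$ is necessary instance by instance. It also shows that, on weighted graphs, $W$ cannot be replaced by the length of a shortest tour of $S$.

## 2 Technical Preliminaries and Notation

Logarithms are in base 2. Predictions are *consistent* if $|f(u)-f(v)|\le\ell(uv)$ on every edge. Nonnegative consistent predictions with $f(g)=0$ are admissible.

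Deleting a cycle from a walk increases neither its key nor its length. So every $v\in S$ is reached by a bounded simple path. We write $\gamma(v)$ for the least length of a bounded walk to $v$. Every vertex of $S$ other than $r$ has $w(v)\ge1$, hence $W\ge1$ and $N\le W+1$.

## 3 Randomized Exploration

The algorithm marks certain visited vertices as *expanded*. A *$j$-candidate* of a vertex $q$ is a simple path from $q$ that has length less than $2^j$ and ends at an unexpanded vertex. A single vertex counts as a path.

Order the paths from $q$ by key, then by length, then lexicographically by names. A path comes after all its proper prefixes, so the first $j$-candidate has no unexpanded vertex except its last. The agent can therefore identify it from what it has seen.

Each vertex $x$ receives an independent exponential random variable $\xi_x$ of mean 1 when it is first observed. For a path $P$ we define a vertex $\mathrm{hub}_j(P)$ as follows.

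- If $\ell(P)<2^j$, it is the first vertex of $P$.
- Otherwise, let $Z$ be the set of vertices whose distance along $P$ to its end is less than $2^j$. Let $e_x$ be the edge of $P$ entering $x\in Z$. The hub is the $x\in Z$ that minimizes $\xi_x/\ell(e_x)$.

In both cases, the part of $P$ from the hub onward has length less than $2^j$.

**Algorithm 1.**

```
for j = 1, 2, 3, ...:  Search(j, r)

Search(j, q):                        // the agent stands at the center q
    if j = 0: mark q as expanded
    else repeat twice:
        if q has a j-candidate:
            P  <- the first j-candidate of q
            q' <- hub_{j-1}(P)
            walk along P to q'
            Search(j-1, q')
            walk back along P to q
```

We sketch the proof of Theorem 1. A call at level $j$ attempts $2^j$ expansions, which pays for a trip of length about $2^j$. It ranks paths by keys measured from its own center, so the ranking is unaffected when the agent later finds a shorter route to that center. Each center therefore expands only vertices of $S$ until its share of $S$ is exhausted, and it loses at most one useful call per level.

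It remains to show that there are few centers. The first candidate is an optimal path in the true graph, so all chosen paths belong to a small family that does not depend on the coins. As in the sampling argument of Ullman and Yannakakis [15], few hubs suffice to hit them all.

The proof bounds the cost of expanding all of $S$. With admissible predictions the agent can thus also learn a shortest path to $g$, as required in [10], within the same bound. It stops once every path from $r$ to an unexpanded vertex has a key larger than the best known distance to $g$.

## 4 Deterministic Exploration

Against a deterministic agent, the unseen part of the graph can route paths around any chosen hubs. We use a different method, which guesses the threshold.

The graph is now unweighted. Fix an integer $\vartheta\ge f(r)$ and a number $M=2^h$ with $h\ge1$, and put $\beta=6h+6$. Let $S_\vartheta$ be the set of vertices on walks from $r$ of key at most $\vartheta$. We describe a procedure that visits all of $S_\vartheta$ when $|S_\vartheta|\le M$.

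**Tokens.** Each vertex has a *label*, initially $\infty$, except that $r$ has label $0$. A *token* $(v,\lambda)$ records that $v$ received label $\lambda$. To *scan* a token $(u,\lambda)$, the agent stands at $u$ and considers each neighbor $v$. If $\lambda+1+f(v)\le\vartheta$ and the label of $v$ exceeds $\lambda+1$, then $v$ receives label $\lambda+1$, and $(v,\lambda+1)$ becomes a *child* of $(u,\lambda)$.

A token is *pending* if it is unscanned and carries the current label of its vertex. The agent first scans $(r,0)$ and afterwards scans only pending tokens. A chain of tokens from the root traces a simple path in $S_\vartheta$, so all finite labels are less than $M$.

Let $K$ be the subgraph induced by the vertices that have a scanned token. In this section, distances are measured in the current graph $K$.

**Windows, Pieces and Clusters.** For $0\le k\le h$, a *window* of level $k$ is an interval $I=[a2^k,(a+1)2^k)\subseteq[0,M)$ with $a$ an integer. A *piece* of $I$ consists of a token of label $\max\{0,(a-1)2^k\}$ and all its descendants of label less than $(a+1)2^k$. Each piece of $I$ lies inside one piece of the level-$(k+1)$ window containing $I$.

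The pieces of each window are partitioned into *clusters*. A new piece is a cluster by itself, and the partition changes only by merges. We use the following terms.

- The *size* $|C|$ of a cluster is its number of scanned tokens. Its *class* is $\lfloor\log|C|\rfloor$.
- A cluster is *open* if it contains a pending token, and *closed* otherwise.
- The distance between two clusters is the least distance between their scanned tokens.
- A *tour* of $C$ is a shortest closed walk in $K$ through the tokens of $C$ that are scanned when the tour begins.

The window $[0,M)$ has a single cluster.

**Algorithm 2.**

```
scan (r, 0)
while some token is pending:  Run(the cluster of [0, M))

Run(C):                              // C has window I, level k and class i
    if k = 0:
        tour C; at the parent of each pending token of C,
        step to that token, scan it, and step back
    else for each half I' of I, the lower half first:
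        for i' = 0, 1, ..., i:       // round i'
            tour C; on meeting a scanned token of an open
            class-i' cluster C' of I' inside C, call Run(C')
```

Every call starts and ends at the same vertex. The *siblings* of the cluster of a call are the other clusters of its window that lie inside the cluster of its caller.

Calls are monitored at the start of each call and after each scan. Find the outermost running call, on a cluster $C$ that had class $i$ when the call began, for which one of the following holds:

1. $|C|\ge2^{i+1}$;
2. an open sibling lies within distance $\beta2^i$ of $C$.

If such a call exists, it is *abandoned* together with all calls below it. If condition 2 holds, $C$ is merged with one such sibling. The agent retraces its unfinished tours to the start of that call, and the caller continues.

**Lemma 3.** *If $|S_\vartheta|\le M$, then Algorithm 2 visits all of $S_\vartheta$ at cost $O(Mh^8)$.*

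A scan is wasted if its vertex later receives a smaller label. Monitoring ensures that this reveals an edge between two places that were far apart, compared with the amount of work lost. We show that a constant fraction of these edges form no short cycle, so there are few of them. Theorem 2 then follows from a budgeted binary search over $\vartheta$, as in [6, 12].

## 5 Error Models And Lower Bounds

Bounds on the prediction error confine $S$ to the neighborhood of the shortest paths.

**Corollary 4.** *Algorithm 1 has the following guarantees.*

1. *Suppose $|f(v)-d(v,g)|\le\varepsilon\,d(v,g)$ for all $v$, with $\varepsilon<1$ unknown. Let $W_\varepsilon$ be the total length of the edges that lie on $r$–$g$ walks of length at most $\frac{1+\varepsilon}{1-\varepsilon}\mathrm{OPT}$. The expected cost is $O(W_\varepsilon\log^3(W_\varepsilon+2))$ on every weighted graph.*
2. *Suppose the graph is unweighted, no prediction exceeds the truth by more than $\eta\ge0$, and $\mathcal E_0^-$ predictions are too small. Let $N_\eta$ count the vertices with $d(r,v)+d(v,g)\le\mathrm{OPT}+\eta$. The expected cost is $O((N_\eta+\mathcal E_0^-)\log^3(N_\eta+\mathcal E_0^-))$.*

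DePavia et al. [8] ask about relative error beyond trees. Part 1 gives a guarantee on all undirected graphs that is independent of the number of vertices. Unlike their bound for trees, it does not tend to $\mathrm{OPT}$ as $\varepsilon\to0$.

The next result shows that the benchmark reflects the difficulty of each individual instance.

**Proposition 5.** *Take any unweighted instance with consistent nonnegative integer predictions and $f(g)=0$. One can form $N$ instances from it by moving the goal to the end of an attached path, such that each has consistent, admissible predictions and an A$^*$ region of size at most $2N$. Every randomized algorithm has average expected cost at least $(N-1)/2$ on them.*

On weighted graphs one might hope to compete with a shortest tour of $S$. This is impossible.

**Proposition 6.** *For each $m\ge2$ there is a distribution over weighted instances with $f\equiv0$ and $N=\Theta(m)$ in which $S$ has a tour of length $O(m)$, while every algorithm has expected cost $\Omega(m^2)$.*

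## 6 Conclusions and Future Directions

Charging for movement increases the cost of heuristic search by at most a polylogarithmic factor, on every unweighted undirected graph. We have not determined the best possible factor, and we have not optimized the exponent in Theorem 2. For weighted graphs, it remains open whether $W$ can be replaced by the length of a shortest-path tree of $S$, and whether Theorem 1 can be derandomized.

## A Survey of Related Works

**Search On Trees.** With consistent predictions, searching a tree is essentially the explorable heap problem of Karp, Saks and Wigderson [13]. They achieved cost $N\exp(O(\sqrt{\log N}))$, and Borst et al. [5] achieved $O(N\log^3N)$ with randomness. Both use little memory, whereas our agent stores its whole map. Helmert et al. [12] obtain $O(N\log\mathrm{OPT})$ expansions for integer costs. Their tree algorithm is depth-first and so also bounds travel. Their graph algorithm jumps between vertices.

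**Treasure Hunt And Exploration.** For $f\equiv0$, the bounds of [2, 9] depend on a ball of radius larger than $\mathrm{OPT}$. Bouchard et al. [6] removed this dependence, and in that special case their logarithmic overhead is smaller than ours. When every vertex must be visited, a constant competitive ratio is now known [3]. In that problem no vertex is explored in vain.

**Sources Of Our Techniques.** Hitting long shortest paths with a random sample is due to [15]. Recursing on ranges of distances, and merging searches that collide, appears in [2]. A related recursion on connected components appears in [11]. Bounding a set of edges by its girth is the standard argument for greedy spanners [1].

## B Missing Proofs

### B.1 Proofs For Section 3

We let Algorithm 1 run until all of $S$ is expanded. Call a path $P$ from $q\in S$ *live* if $\gamma(q)+\kappa(P)\le\theta$.

**Lemma 7.** *Let $P$ be a live simple path. Its vertices lie in $S$, the edge of $P$ entering a vertex $x$ has length at most $w(x)$, and $\ell(P)\le W$. Every suffix of $P$ is live.*

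*Proof.* Let $P$ start at $q$. A shortest bounded walk to $q$, followed by $P$, is bounded. This gives the first two claims. The third follows because the edges of $P$ enter distinct vertices.

If a suffix starts at $q'$ after length $L$, then $\gamma(q')\le\gamma(q)+L$, and the key of the suffix is at most $\kappa(P)-L$. So the suffix is live. ∎

Call a pair $(j,q)$ *alive* if $q\in S$ has a live $j$-candidate. Liveness of a path does not change with time, and the expanded set only grows. So a pair that ceases to be alive never becomes alive again. If $(j,q)$ is alive and $j\ge1$, its first candidate $P$ is live, because candidates are ordered by key. By Lemma 7, the pair $(j-1,\mathrm{hub}_{j-1}(P))$ is then alive as well.

Let $k$ be the least integer with $2^k>W$. While some vertex of $S$ is unexpanded, Lemma 7 shows that $(j,r)$ is alive for all $j\ge k$. For $j>k$ the chosen path has length at most $W<2^{j-1}$, so its hub is $r$. Hence, after the main loop finishes levels $1,\dots,k-1$, the execution is just a sequence of calls Search$(k,r)$.

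Let $R$ be the number of these calls that finish while some vertex of $S$ is still unexpanded. Declare these $R$ calls *good*. Declare a subcall good if its caller is good and the caller's pair is alive when the subcall is made. Every good call begins with its own pair alive. Let $A_j\subseteq S$ be the set of centers of good calls at level $j$.

**Lemma 8.** *We have $2^kR\le N+\sum_{j=1}^k2^{j-1}|A_j|$.*

*Proof.* Let $n_j$ count the good calls at level $j$. For $j\ge1$, the first subcall of a good call is good. So is the second, unless the caller's pair has ceased to be alive in the meantime. For each center this happens in at most one call, so $n_{j-1}\ge2n_j-|A_j|$.

Multiplying by $2^{j-1}$ and summing gives $2^kn_k\le n_0+\sum_j2^{j-1}|A_j|$. Each good call at level 0 expands a new vertex of $S$, so $n_0\le N$. ∎

**Lemma 9.** *We have $\mathbb E\sum_{j=1}^k2^{j-1}|A_j|=O(W\log^2(W+2))$.*

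*Proof.* Let $P_j(q,y)$ be the first, in our order, of all simple $q$–$y$ paths of length less than $2^j$. This path does not depend on the coins. Whenever a level-$j$ call at $q$ chooses a path ending at $y$, that path is $P_j(q,y)$.

Put $\tau=5\ln(W+2)$. Suppose $\ell(P_j(q,y))\ge2^{j-1}$, and let $Z$ be the set used to compute its $\mathrm{hub}_{j-1}$. The edges $e_x$ with $x\in Z$ have total length at least $2^{j-1}$, so
$$\Pr\Big[\min_{x\in Z}\xi_x/\ell(e_x)>\tau/2^{j-1}\Big]\le e^{-\tau}.$$
Let $\mathcal B$ be the event that this occurs for some $j\le k$ and $q,y\in S$. Then $\Pr[\mathcal B]\le kN^2e^{-\tau}\le(W+2)^{-2}$.

Define
$$B_j=\{r\}\cup\{x\in S:\xi_x\le\tau w(x)/2^j\}.$$
Then $B_j\subseteq B_{j-1}$ and $\mathbb E|B_j|\le1+\tau W/2^j$.

Outside $\mathcal B$ we have $A_j\subseteq B_j$, by downward induction from $A_k\subseteq\{r\}$. Indeed, the center of a good call at level $j-1$ is either its caller's center, or a vertex $x$ of a live path with $\xi_x\le\tau\ell(e_x)/2^{j-1}\le\tau w(x)/2^{j-1}$.

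Inside $\mathcal B$ the sum is at most $2^kN\le2W(W+1)$. The expectation is therefore at most $2^k+k\tau W/2+2$. ∎

**Proof of Theorem 1.** A call at level $j$ travels less than $4\cdot2^j$ apart from its two subcalls. It therefore costs at most $4j2^j$ in all. The total cost is at most
$$\sum_{j<k}4j2^j+(R+1)\,4k2^k\le4k2^k(R+2).$$
By Lemmas 8 and 9, its expectation is $O(W\log^3(W+2))$. ∎

### B.2 Proofs For Section 4

Assume $|S_\vartheta|\le M$, and let Algorithm 2 run to its end, ignoring the goal. In this subsection $\gamma(v)$ is the least length of a walk from $r$ to $v$ of key at most $\vartheta$.

#### B.2.1 Structure Of The Execution

Pieces are nested and only siblings merge. So every cluster below level $h$ lies inside one cluster of the next larger window. A piece gains tokens only when one of its own pending tokens is scanned.

**Lemma 10.** *While a call on $C$ processes a half $I'$, no pending token of $C$ has a label before $I'$. During round $i'$, every open cluster of $I'$ inside $C$ has class at least $i'$. A call that is not abandoned leaves its cluster closed. A tour of $C$ has length $O(|C|+\beta|C|\log|C|)$.*

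*Proof.* We prove the first three claims by induction on the level, for calls that begin with no pending token of their cluster before their window. The top call has this property, and the first claim passes it to subcalls. Level 0 is immediate.

At a higher level, suppose $C$ has no pending token before $I'$. Then no new piece of $I'$ appears inside $C$. The first token of every open piece is scanned, so every tour meets every open cluster of $I'$ inside $C$.

In round $i'$, each such cluster of class $i'$ is called, unless it has already been closed or merged. If the call on $C$ survives, the subcall closes its cluster or raises its class. Here a merge raises the class because the sibling has class at least $i'$. No cluster inside $C$ is larger than $C$, so none is open after the last round. This proves the three claims for the lower half, and then for the upper half.

For the last claim, the scanned tokens of a piece form a connected subgraph of $K$. A merge of clusters of sizes $p$ and $p'$ needs a connecting path of length at most $\beta\min\{p,p'\}$. Since
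$$p\log p+p'\log p'+\min\{p,p'\}\le(p+p')\log(p+p'),$$
each cluster $C$ is spanned by a connected subgraph with at most $|C|+\beta|C|\log|C|$ edges. ∎

There are finitely many tokens and merges, so the algorithm ends with no pending token. By induction on $\gamma(v)$, the token $(v,\gamma(v))$ is scanned for every $v\in S_\vartheta$. Call these tokens *final*. The parent of a final token is final, so the final tokens form a spanning tree $T$ of $S_\vartheta$.

We use the following observation repeatedly. If a token will be scanned later but is not yet scanned, then the first unscanned token on its chain from the root is currently pending.

Fix a window and a class $i$. If two class-$i$ clusters, taken at any two times, share a piece, then the earlier is contained in the later. A class-$i$ cluster cannot contain two disjoint earlier ones. Sharing a piece is therefore an equivalence relation on class-$i$ clusters, and we call its equivalence classes *episodes*. A piece belongs to at most one episode of each class. At most $2^i$ scans are made by calls on the clusters of one class-$i$ episode, since each such scan increases the size.

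Consider the moment just before a scan. Let $C_0\subseteq\dots\subseteq C_h$ be the clusters of the running calls, with windows $I_k$ and classes $i_0\le\dots\le i_h$. For a pending token $z$, let $X_k(z)$ be the cluster containing $z$ in the level-$k$ window that contains its label. The parent of $z$ is a scanned token of $X_k(z)$.

**Lemma 11.** *Let $z$ be pending, with label less than the end of $I_j$, and suppose $X_j(z)\ne C_j$. Then there is $k\ge j$ such that the label of $z$ lies in $I_k$, $X_{k+1}(z)=C_{k+1}$, and $X_k(z)$ is at distance more than $\beta2^{i_k}$ from $C_k$. Moreover $i_k\ge k$.*

*Proof.* Take the largest $k$ with $X_k(z)\ne C_k$. Then $j\le k<h$ and $z\in C_{k+1}$. By Lemma 10 the label of $z$ is not before $I_k$, and by assumption it is not after $I_k$. So $X_k(z)$ is an open sibling of $C_k$, and monitoring gives the distance bound.

The window $I_k=[a2^k,(a+1)2^k)$ has two pieces, so $a\ge2$. The token about to be scanned thus has $2^k$ scanned ancestors in its piece, which gives $i_k\ge k$. ∎

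#### B.2.2 Few Scans Are Wasted

Consider the scan of a non-final token $s$. Let $s_0,\dots,s_m=s$ be the non-final tokens on its chain, where $s_q=(y_q,\lambda_0+q)$. Put $y=y_0$. The parent of $s_0$ is the final token of some vertex $x$.

We claim that $y$ still has label $\lambda_0$. Suppose not, and take the largest $q$ for which $y_q$ has a label below $\lambda_0+q$. Then $q<m$, because $s$ is pending. The current token $z$ of $y_q$ is pending, since scanning it would have lowered the label of $y_{q+1}$.

The label of $z$ is below that of $s$, so Lemma 11 applies with $j=0$ and gives a level $k$. The label of $s_q$ lies between those of $z$ and $s$, hence in $I_k$. So $s_q$ is a scanned token of $C_k$. Its vertex is adjacent to the parent of $z$, which lies in $X_k(z)$. This contradicts the distance bound and proves the claim.

The final token of $y$ is therefore not yet scanned. Let $z$ now be the first unscanned token on its chain. It is pending, and its label is at most $\gamma(y)<\lambda_0$. Lemma 11 gives a level $k$. We *blame* the scan on the episode of $C_k$ and call that episode *spoiled*.

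For each spoiled episode $e$, with window $I_e$, fix one scan blamed on it. Denote its time by $t_e$, its token by $s_e$, and its *witness edge* $xy$ by $x_ey_e$. The labels $\gamma(y_e)$ and $\gamma(x_e)=\lambda_0-1$ lie between the labels of $z$ and $s_e$. So the following hold just before $t_e$.

- **(W1)** The labels $\gamma(x_e)$ and $\gamma(y_e)$, and the label of $s_e$, lie in $I_e$. The final token of $x_e$ is scanned, is an ancestor of $s_e$, and lies in $C_k$.
- **(W2)** The final token of $y_e$ is unscanned, and the first unscanned token on its chain has label in $I_e$. Its piece of $I_e$ lies in $C_{k+1}$ but not in $C_k$.

Below, the *piece of* a witness endpoint means the piece of $I_e$ that contains its final token.

**Lemma 12.** *For each level $k$ and class $i$ there are at most $12M/2^i$ spoiled episodes, and there are none if $2^i\ge M$.*

*Proof.* By Lemma 11 we may assume $i\ge k$.

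Partition $T$ into connected *parts* of diameter at most $2^{i+1}$, by repeatedly removing a subtree of height exactly $2^i$. The number of parts satisfies $p\le M/2^i+1$ and $p\le M$. If $2^i\ge M$ then $p=1$.

Say that a spoiled episode $e'$ *points to* a different spoiled episode $e$, of the same window and class, if the piece of $y_{e'}$ belongs to $e$. Each episode points to at most one other, so this relation is 3-colorable. Keep a largest color class. Its witness edges form a multigraph $\Gamma$ on the parts.

We show that $\Gamma$ has no cycle with at most $2h+2$ edges, where loops and parallel pairs count as cycles. This suffices. A multigraph with $p\le2^h$ vertices and at least $2p$ edges has a loop or a subgraph of minimum degree 3. In such a subgraph, breadth-first search to depth $h+1$ finds a cycle of that length. So there are fewer than $6p$ spoiled episodes, and none when $p=1$.

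Suppose a short cycle exists. Let $I$ be the latest window among its edges. Among its edges with window $I$, let $e$ have the earliest time, and put $t=t_e$. All statements below refer to the moment just before $t$. Lemma 11 gives the following fact.

> **(F)** If a pending token has label less than the end of $I$, and its parent is within distance $\beta2^i$ of $x_e$, then its label lies in $I$ and it belongs to $C_k$.

We go around the cycle from $x_e$ toward $y_e$ without using $e$. We maintain a vertex $u$ whose final token is scanned and whose distance from $x_e$ grows by at most $3\cdot2^i$ per edge crossed. Since $\beta=3(2h+2)$, every vertex within distance $3\cdot2^i$ of $u$ is within distance $\beta2^i$ of $x_e$.

Initially $u=x_e$. Let $e'$ be the next edge of the cycle, and let $v$ be its endpoint in the part of $u$. At the last step $e'=e$ and $v=y_e$. The final token of the lowest common ancestor of $u$ and $v$ in $T$ is scanned, because that of $u$ is.

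*Case 1: $t_{e'}\ge t$.* Let $\hat v$ be $s_{e'}$ if $v=x_{e'}$, and let it be the final token of $v$ if $v=y_{e'}$. This token is unscanned now and is scanned later. Let $z$ be the first unscanned token on its chain. Then $z$ is pending, its label is less than the end of $I$, and its parent is within distance $2^{i+1}+2^k\le3\cdot2^i$ of $u$.

By (F), $z$ has label in $I$ and lies in $C_k$. Hence $I_{e'}=I$, and the piece of $v$ lies in $C_k$. Each possibility for $v$ now gives a contradiction.

- If $e'=e$, this contradicts (W2).
- If $e'\ne e$ and $v=x_{e'}$, then the episodes $e$ and $e'$ share a piece, so they are equal.
- If $e'\ne e$ and $v=y_{e'}$, then $e'$ points to $e$, which the coloring excludes.

*Case 2: $t_{e'}<t$.* By the choice of $e$, the window $I_{e'}$ is earlier than $I$. The final token of $v$ is scanned, since otherwise the first unscanned token on its chain would contradict (F). So $v$ is within distance $2^{i+1}$ of $u$.

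We claim that the final token of the other endpoint of $e'$ is also scanned. If that endpoint is $x_{e'}$, this follows from (W1). Otherwise $v=x_{e'}$. Suppose the final token of $y_{e'}$ is unscanned, and let $z$ be the first unscanned token on its chain. By (W2), the label of $z$ lies in $I_{e'}$. By (W1) and (W2), and because clusters never split, $X_{k+1}(z)$ contains the final token of $x_{e'}$.

Apply Lemma 11 to $z$ with $j=k$. The label of $z$ is before $I$, so the resulting level $k'$ exceeds $k$. Then $X_{k'}(z)$ contains $x_{e'}$, and $C_{k'}$ contains $x_e$. These clusters are at distance more than $\beta2^{i_{k'}}\ge\beta2^i$, whereas $x_{e'}=v$ is within distance $\beta2^i$ of $x_e$. This proves the claim.

We can therefore move $u$ to the other endpoint of $e'$, adding at most $2^{i+1}+1\le3\cdot2^i$ to its distance.

The last step of the walk falls under Case 1, so the cycle cannot exist. ∎

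At most $2^i$ scans are blamed on each spoiled episode of class $i$. There are $h$ relevant levels and $h$ relevant classes. The total number of scans is therefore
$$\Sigma\le M+12Mh^2.$$
In particular, every class is $O(h)$.

#### B.2.3 The Distance Travelled

**Proof of Lemma 3.** Consider a call on a cluster of class $i$. It makes $O(h)$ tours, each of length $O(h^22^i)$ by Lemma 10. At level 0 it also makes at most $2^i$ scans, each costing two steps. Retracing at most doubles this. So the call costs $O(h^32^i)$, apart from its subcalls.

Call a call *terminal* if it finishes normally or is the outermost call of an abandonment. Its cluster then closes or leaves its class, so each episode has at most one terminal call. Every other call is abandoned below a terminal call of at least its own class, and each terminal call accounts for at most $h$ of these.

Fix a level and a class $i$. Distinct episodes of one window use disjoint pieces, and each scanned token lies in at most two pieces of that level. So there are at most $2\Sigma/2^i$ episodes.

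Summing over $h+1$ levels and $O(h)$ classes, the total of $2^i$ over all calls is $O(h^3\Sigma)$. The total cost is $O(h^6\Sigma)=O(Mh^8)$. ∎

**Proof of Theorem 2.** For $h=1,2,\dots$, put $M=2^h$ and run a binary search over $\vartheta\in\{0,\dots,M-1\}$. A trial runs Algorithm 2 from scratch, with the cost bound of Lemma 3 as its budget.

- If the trial would exceed its budget or create a label of at least $M$, the agent returns to $r$ and declares $\vartheta$ too high.
- If the trial ends without finding the goal, or if $\vartheta<f(r)$, the agent declares $\vartheta$ too low.

Each value of $h$ costs $O(Mh^9)$.

Suppose $M>\max\{N,\theta\}$. If $\vartheta\le\theta$, then $|S_\vartheta|\le N$, so $\vartheta$ is never declared too high. If $\vartheta\ge\theta$, then $g\in S_\vartheta$, so $\vartheta$ is never declared too low. Since $\theta$ is an integer, the binary search finds the goal. Summing over $h$ gives the first bound.

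For admissible predictions, $\theta=\mathrm{OPT}<N$. Rounding the predictions up preserves admissibility and leaves $S$ unchanged. This gives the second bound. ∎

### B.3 Proofs For Section 5

**Proof of Corollary 4.** In part 1, a shortest $r$–$g$ path has key at most $(1+\varepsilon)\mathrm{OPT}$. So a bounded walk of length $L$ ending at $v$ satisfies
$$(1-\varepsilon)\big(L+d(v,g)\big)\le L+f(v)\le(1+\varepsilon)\mathrm{OPT}.$$
Every edge counted in $W$ is therefore counted in $W_\varepsilon$, and $W\le2W_\varepsilon$.

In part 2, $\theta\le\mathrm{OPT}+\eta$. If $v\in S$ and $f(v)\ge d(v,g)$, then $d(r,v)+d(v,g)\le\theta$. Hence $N\le N_\eta+\mathcal E_0^-$. Both claims now follow from Theorem 1. ∎

**Proof of Proposition 5.** For $v\in S$, attach a path with $f(v)$ edges to $v$ and make its far end the goal. Give the new vertices exact predictions. The predictions remain consistent and vanish at the new goal, so they are admissible.

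The new optimum is $d(r,v)+f(v)\le\mathrm{OPT}$. The new A$^*$ region thus lies in the union of $S$ and the new path, which has $f(v)\le\mathrm{OPT}<N$ new vertices.

Until it visits $v$, the agent observes exactly what it would observe in the original graph without a goal. In that graph, reaching the $a$-th distinct vertex of $S$ costs at least $a-1$. Averaging over $v$ gives the bound. ∎

**Proof of Proposition 6.** Build $m$ gadgets. Gadget $i$ has a vertex $x_i$ with two neighbors $u_i$ and $u_i'$, each of which has $m$ pendant leaves. Join $u_i$ to $u'_{i+1}$ for $i<m$. All these edges have length 1. Join $r$ to every $x_i$ by an edge of length $m$. Attach the goal by a unit edge to a uniformly random $x_i$, and name the vertices in uniformly random order.

Then $\mathrm{OPT}=m+1$, and $S$ consists of $r$, $g$ and all the vertices $x_i,u_i,u_i'$. One long edge and $O(m)$ unit edges connect $S$, so it has a tour of length $O(m)$.

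Run any algorithm on the graph without the goal, up to cost $m^2/10$. It enters at most $m/10$ gadgets through long edges. Every other first entry into a gadget is a *probe*: a move from some $u_i$ or $u_i'$ to an unvisited neighbor other than $x_i$.

At most $m/5$ vertices are the origin of $m/2$ or more probes, and each of them leads to at most one new gadget. Consider a probe from a vertex with fewer than $m/2$ earlier probes. If the adjacent gadget has not been entered, the link to it is indistinguishable from the unvisited leaves. So this probe enters a new gadget with probability at most $2/m$.

The expected number of gadgets entered is at most $m/10+m/5+m/5=m/2$. The gadget containing the goal is independent of this run, so it is missed with probability at least $1/2$. The expected cost is at least $m^2/20$. ∎
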